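\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks[4]

\begin{document}

\title[Eigenspace bounds beyond the relative gap condition]{Perturbation bounds for eigenspaces up to and beyond the critical relative gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far an eigenspace of a positive trace class operator can be moved by a perturbation whose coefficients in the eigenbasis are bounded by $x\sqrt{\lambda_i\lambda_j}$. Jirak and Wahl proved a first-order bound when $x$ times the relative rank is at most $1/8$. For every spectrum and every finite index set, we find the exact value of $x$ at which a gap can close. Up to this value we prove the first-order bound, entry by entry and with the optimal rate of blow-up. Beyond it we give bounds without any gap condition, which are sharp up to one logarithm for every spectrum and every interval of indices. The logarithm cannot be removed. For polynomially decaying eigenvalues we determine the worst case on both sides of the threshold, where the squared error of the leading $k$-dimensional eigenspace jumps from order $1/\log k$ to order $\log k$.
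\end{abstract}

\maketitle

\section{Introduction}
Consider a trace class operator $\Sigma=\sum_{i\ge1}\lambda_i\,u_i\otimes u_i$ on a real separable Hilbert space $\HH$, where $\lambda_1\ge\lambda_2\ge\dots>0$ and $(u_i)$ is an orthonormal basis. Let $\hat\Sigma=\Sigma+E$ be self-adjoint and compact, with eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ and orthonormal eigenvectors $\hat u_1,\hat u_2,\dots$. For a finite index set $\II$ we wish to compare the projections $P_\II=\sum_{i\in\II}u_i\otimes u_i$ and $\hat P_\II=\sum_{i\in\II}\hat u_i\otimes\hat u_i$ in the Hilbert-Schmidt norm $\|\cdot\|_2$.

The Davis-Kahan theorem \cite{DK} does this in terms of one norm of $E$ and one gap. Much is lost in this way when the coefficients $E_{ij}=\langle u_i,Eu_j\rangle$ scale with the eigenvalues, as they do for empirical covariance operators and for graded matrices \cite{BD,I00}. Jirak and Wahl \cite{JW20} considered the class $\EE(x)$ of perturbations with
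\begin{equation}\label{EqClass}
|E_{ij}|\le x\sqrt{\lambda_i\lambda_j}\qquad\text{for all }i,j\ge1.
\end{equation}
Let $g_l$ be the distance from $\lambda_l$ to $\{\lambda_j:j\notin\II\}$ if $l\in\II$, and to $\{\lambda_i:i\in\II\}$ otherwise, and put
\[
W_\II(x)=\sup_{E\in\EE(x)}\|\hat P_\II-P_\II\|_2^2,\qquad \rr_\II=\sum_{l\ge1}\frac{\lambda_l}{g_l},\qquad L_\II=\sum_{i\in\II}\sum_{j\notin\II}\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}.
\]
Then \cite[Theorem 1]{JW20} states that
\begin{equation}\label{EqJW}
W_\II(x)\le16x^2L_\II\qquad\text{if}\quad x\rr_\II\le1/8.
\end{equation}
The number $\rr_\II$ is called the relative rank, and $2x^2L_\II$ is the largest possible squared norm of the term of $\hat P_\II-P_\II$ that is linear in $E$. A version for blocks of $E$ is given in \cite[Theorem 3]{JW20}.

Later work has refined the analysis of small perturbations. If $\II$ belongs to a single eigenvalue, then \cite{JW23} gives linear expansions for $x\rr_\II\le1/6$, and for $x\rr_\II\le1/3$ if the eigenvalue is simple. That paper also uses rank-one perturbations to show that a large relative rank can make empirical eigenvectors inconsistent. Wahl \cite{W19} replaced the relative rank by a weighted operator norm of $E$. This approach was carried over to multiple eigenvalues in \cite{SW}, to intervals in \cite{JW24}, and to arbitrary finite sets in \cite{BP}. In the last two papers the Hilbert-Schmidt remainders carry a factor that grows with $|\II|$ or with the number of distinct eigenvalues in $\II$. To our knowledge, neither the exact range of a bound like \eqref{EqJW} nor the size of $W_\II(x)$ outside this range has been determined.

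This paper addresses both questions. We introduce a number $\rho_\II\le\rr_\II$ such that a gap between $\II$ and its complement can be closed within $\EE(x)$ if and only if $x\rho_\II\ge1$. For $x\rho_\II<1$ we prove
\[
cx^2L_\II\le W_\II(x)\le\frac{Cx^2L_\II}{(1-x\rho_\II)^2},
\]
and the exponent $2$ is optimal. For $x\rho_\II\ge1$ the worst case is described by a trimmed relative rank, up to a logarithmic factor if $\II$ is an interval. One might expect this factor to be removable, but it is not. If $\lambda_j=j^{-\alpha-1}$ and $\II=\{1,\dots,k\}$, then $W_\II(x)$ is of order $x^2k^2\log(ek)$ for $x\rho_\II\le1-\epsilon$, and of order
\[
\min\big(k,\,x^2k^2\log^3(e+1/(x^2k))\big)
\]
for $x\rho_\II\ge1+\epsilon$. The trimmed relative rank accounts for only two of these three logarithms. The third comes from the mechanism behind Anderson's orthogonality catastrophe \cite{A67,GKM,FP}.

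Section \ref{SecMain} contains the results for $\EE(x)$ and two bounds for arbitrary perturbations, one of which extends \cite[Theorem 3]{JW20}. Section \ref{SecAppl} treats decaying eigenvalues and empirical covariance operators. The main proofs are in Section \ref{SecProof}.

\subsection{Further notation}
We write $p=\dim\HH\le\infty$, and all indices are at most $p$. The set $\II$ is finite, and neither $\II$ nor its complement $\II^c$ is empty. A \emph{cut} of a set $\JJ$ is an index $k<p$ such that exactly one of $k,k+1$ lies in $\JJ$. The set of cuts is $\partial\JJ$. The subscripts $\le k$ and $>k$ stand for $\{1,\dots,k\}$ and its complement, and $U_\JJ,\hat U_\JJ$ are the ranges of $P_\JJ,\hat P_\JJ$. The operator norm is $\|\cdot\|_\infty$. The constants $c,C>0$ are absolute unless stated otherwise.

We do not require $\hat\Sigma$ to be positive. If $p=\infty$, we assume that it has infinitely many non-negative eigenvalues, counted with multiplicity, so that the $\hat u_i$ exist. This is automatic if $\hat\Sigma\ge0$ or if $E$ has finite rank. The supremum defining $W_\II(x)$ includes all choices of the $\hat u_i$. We shall often use
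\begin{gather}
(\hat\lambda_i-\lambda_j)\langle\hat u_i,u_j\rangle=\langle\hat u_i,Eu_j\rangle,\label{EqBasic}\\
\|\hat P_\II-P_\II\|_2^2=2\|P_{\II^c}\hat P_\II\|_2^2=2\|P_\II(I-\hat P_\II)\|_2^2\le2(|\II|\wedge|\II^c|).\label{EqHS}
\end{gather}

\section{Main results}\label{SecMain}
\subsection{The critical relative gap}
\begin{definition}\label{DefRho}
For $k<p$, let $\rho_k=\infty$ if $\lambda_k=\lambda_{k+1}$, and otherwise
\[
\rho_k=\min_{\lambda_{k+1}<z<\lambda_k}\max\bigg(\sum_{i\le k}\frac{\lambda_i}{\lambda_i-z},\ \sum_{j>k}\frac{\lambda_j}{z-\lambda_j}\bigg).
\]
We set $\rho_\II=\max_{k\in\partial\II}\rho_k$.
\end{definition}
The first sum increases with $z$ and the second decreases. The minimum is attained at the point $z_k$ where they are equal.

To compare $\rho_\II$ with $\rr_\II$, let $a=\sum_{i\le k}\lambda_i/(\lambda_i-\lambda_{k+1})$ and $b=\sum_{j>k}\lambda_j/(\lambda_k-\lambda_j)$. Clearly $\rho_k\ge a\vee b$, and the choice $z=(b\lambda_k+a\lambda_{k+1})/(a+b)$ gives $\rho_k\le a+b$. For $k\in\partial\II$ we have
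\begin{equation}\label{EqGaps}
g_l\le\lambda_l-\lambda_{k+1}\quad(l\le k),\qquad g_l\le\lambda_k-\lambda_l\quad(l>k).
\end{equation}
Hence $\rho_\II\le\rr_\II$. The two can differ in order if $\II$ has many cuts. For $\lambda_j=j^{-\alpha-1}$ and $\II=\{2,4,\dots,2k\}$, they are of order $k\log(ek)$ and $k^2$, respectively.

\begin{thm}\label{ThmSub}
\textup{(i)} Suppose that $x\rho_\II<1$, and put $\tau=x\rho_\II/(1-x\rho_\II)$. For every $E\in\EE(x)$ we have $\hat\lambda_k>\hat\lambda_{k+1}$ for all $k\in\partial\II$, and
\begin{equation}\label{EqEntry}
\bigg|\langle u_i,\hat P_\II u_j\rangle-\frac{E_{ij}}{\lambda_i-\lambda_j}\bigg|\le120\,\tau\,\frac{x\sqrt{\lambda_i\lambda_j}}{|\lambda_i-\lambda_j|}\qquad\text{for all }i\in\II,\ j\notin\II.
\end{equation}
Moreover,
\begin{equation}\label{EqSub}
cx^2L_\II\le W_\II(x)\le2(1+700\tau)^2x^2L_\II.
\end{equation}
\textup{(ii)} Suppose that $x\rho_\II\ge1$. Then there are $E\in\EE(x)$ and $k\in\partial\II$ with $\hat\Sigma\ge0$ and $\hat\lambda_k=\hat\lambda_{k+1}$, and $W_\II(x)\ge1/2$.
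\end{thm}

\begin{remark}
We have not optimised the numbers $120$ and $700$. For $x\rho_\II\le1/8$ the proof gives $W_\II(x)\le10x^2L_\II$, which contains \eqref{EqJW}.
\end{remark}

\begin{remark}
The factor $2$ and the growth $\tau^2$ in \eqref{EqSub} are optimal. Take $p=n+1$, $\lambda_1=2$, $\lambda_2=\dots=\lambda_p=1$ and $\II=\{1\}$, so that $\rho_\II=n+2$ and $L_\II=2n$. Let $x=t/(n+2)$, $E_{11}=-2x$, and $E_{ij}=x\sqrt{\lambda_i\lambda_j}$ otherwise. On the span of $u_1$ and $\sum_{j\ge2}u_j$, the operator $\hat\Sigma$ has diagonal entries $2-2x$ and $1+nx$, and off-diagonal entry $x\sqrt{2n}$. For fixed $t<1$ and $n\to\infty$, it follows that
\[
\|\hat P_\II-P_\II\|_2^2\sim2x^2L_\II/(1-t)^2=2(1+\tau)^2x^2L_\II.
\]
For $t=1$ we have $x^2L_\II\to0$, while $W_\II(x)\ge1/2$.
\end{remark}

\subsection{Bounds without a gap condition}
Once eigenvalues can cross a cut, it pays to discard those closest to it.
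\begin{definition}
For $0\le m<k\wedge(p-k)$, the \emph{trimmed relative rank} is
\[
\rr_{k,m}=\sum_{i\le k-m}\frac{\lambda_i}{\lambda_i-\lambda_{k+m+1}}+\sum_{j>k+m}\frac{\lambda_j}{\lambda_{k-m}-\lambda_j}\in(0,\infty].
\]
For larger integers $m$ let $\rr_{k,m}=0$. We set
\[
N_k(x)=\min_{m\ge0}\big(m+x^2\rr_{k,m}^2\big),\qquad N_\II^*(x)=\inf_{\JJ}\Big(|\II\triangle\JJ|+\sum_{k\in\partial\JJ}N_k(x)\Big),
\]
where $\JJ$ runs over all finite index sets, including the empty one.
\end{definition}
Note that $\rr_{k,0}=\rr_{\le k}$ and that $\rr_{k,m}$ is non-increasing in $m$.

\begin{thm}\label{ThmSuper}
For all $x>0$, $k<p$ and $\II$, we have
\begin{align}
W_{\le k}(x)&\le CN_k(x)\log\Big(e+\frac{\lambda_k}{\lambda_k-\lambda_{k+1}}\wedge\frac1{x^2N_k(x)}\Big),\label{EqUpK}\\
W_\II(x)&\le CN_\II^*(x)\log(e+1/x).\label{EqUpI}
\end{align}
Conversely,
\begin{align}
W_{\le k}(x)&\ge cN_k(x)&&\text{if }x\rho_k\ge1,\label{EqLowK}\\
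W_\II(x)&\ge cN_\II^*(x)/|\partial\II|&&\text{if }x\rho_\II\ge1.\label{EqLowI}
\end{align}
If $E$ is random with $\mathbb EE_{ij}^2\le x^2\lambda_i\lambda_j$ for all $i,j$, then the right-hand sides of \eqref{EqUpK} and \eqref{EqUpI} also bound the corresponding expected squared distances.
\end{thm}

\begin{remark}
An interval has at most two cuts. For intervals, the bounds above the threshold therefore differ by one logarithm, whatever the spectrum. Corollary \ref{CorDecay} shows that \eqref{EqUpK} is attained for polynomial decay and \eqref{EqLowK} for exponential decay. We do not determine the logarithmic factor for every spectrum, nor the correct dependence on $|\partial\II|$. The perturbations used for \eqref{EqLowK} and \eqref{EqLowI} need not preserve positivity.
\end{remark}

\subsection{General perturbation bounds}
The next two results do not assume \eqref{EqClass}. The first needs no smallness of $E$ at all.
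\begin{thm}\label{ThmFree}
Let $0\le m<k\wedge(p-k)$, write $[\lambda_{k+m+1},\lambda_{k-m}]=[z-h,z+h]$, and suppose that $h>0$. With $T=\sum_l(|\lambda_l-z|\vee h)^{-1/2}u_l\otimes u_l$, we have
\[
\|\hat P_{\le k}-P_{\le k}\|_2^2\le4m+C\log(ez/h)\|TET\|_2^2.
\]
\end{thm}

The second runs the contraction argument of \cite{JW20} in a weighted norm of the kind introduced in \cite{W19}.
\begin{thm}\label{ThmOp}
Suppose that all $g_l$ are positive, let $G=\sum_lg_l\,u_l\otimes u_l$, and assume that $\delta=\|G^{-1/2}EG^{-1/2}\|_\infty<1/2$. For every partition $(\II_r)$ of $\II^c$ into intervals,
\[
\|\hat P_\II-P_\II\|_2^2\le8\sum_r\sum_{i\in\II}\frac{\|P_{\II_r}Eu_i\|^2+(1-2\delta)^{-2}\|G^{-1/2}EP_{\II_r}\|_\infty^2\|G^{-1/2}Eu_i\|^2}{\min_{j\in\II_r}(\lambda_i-\lambda_j)^2}.
\]
\end{thm}

\begin{remark}
In \cite[Theorem 3]{JW20} the set $\II$ is partitioned as well. The hypotheses there are $\|P_{\II_r}EP_{\II_s}\|_\infty^2\le a_rb_s\vee b_ra_s$, $\|P_{\II_r}EP_{\II_s}\|_2^2\le b_rb_s$ and $AB\le1/64$, where $A=\sum_ra_r/\min_{l\in\II_r}g_l$ and $B=\sum_rb_r/\min_{l\in\II_r}g_l$. Summing squared norms of blocks gives
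\[
\delta^2\le2AB\le\tfrac1{32},\quad\|G^{-1/2}EP_{\II_r}\|_\infty^2\le a_rB+b_rA,\quad\|G^{-1/2}EP_{\II_s}\|_2^2\le b_sB.
\]
Thus Theorem \ref{ThmOp} contains that result, up to the numerical constants. Also, $\delta$ is at most the weighted norm used in \cite{JW24,BP}, which gives every index in $\II$ the smallest gap as its weight.
\end{remark}

\begin{proof}[Proof of the upper bounds in Theorem \ref{ThmSuper}]
Put $N=N_k(x)$, $m=\lfloor N\rfloor$ and $r=\rr_{k,m}$. The minimum defining $N$ is attained at an integer not larger than $m$, so that $xr\le\sqrt N$. If $2m\ge k\wedge(p-k)$, then \eqref{EqUpK} follows from \eqref{EqHS}.

Otherwise we apply Theorem \ref{ThmFree} with $2m$ in place of $m$. Here $h>0$ because $r<\infty$. Each of the terms with $k-2m\le i\le k-m$ in $\rr_{k,m}$ is at least $(z+h)/(2h)$, whence $(m+1)(z+h)/h\le2r$. Treating the $4m$ indices in $(k-2m,k+2m]$ separately, we get
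\[
\sum_l\frac{\lambda_l}{|\lambda_l-z|\vee h}\le2r+4m\,\frac{z+h}h\le10r.
\]
Therefore $\|TET\|_2^2\le100N$, and in the random case $\mathbb E\|TET\|_2^2\le100N$. Moreover, $z/h\le2r/(m+1)\le2/(x\sqrt N)$ and $z/h\le2\lambda_k/(\lambda_k-\lambda_{k+1})$. This proves \eqref{EqUpK}.

Next, write $D(\JJ)=\|\hat P_\JJ-P_\JJ\|_2^2$. If $\JJ'=(k,l]$ is a maximal interval of $\JJ$, then
\[
\|P_{\JJ^c}\hat P_{\JJ'}\|_2^2\le\|P_{\le k}(I-\hat P_{\le k})\|_2^2+\|P_{>l}\hat P_{\le l}\|_2^2.
\]
Summing over $\JJ'$ gives $D(\JJ)\le\sum_{k\in\partial\JJ}D(\{1,\dots,k\})$. By the triangle inequality, $D(\II)\le2D(\JJ)+8|\II\triangle\JJ|$. Since $N_k(x)\ge1\wedge x^2$, we obtain \eqref{EqUpI} from \eqref{EqUpK}.
\end{proof}

\section{Applications}\label{SecAppl}
\subsection{Polynomial and exponential decay}
In this subsection $p=\infty$, $\alpha>0$ and $\epsilon\in(0,1)$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha$ and $\epsilon$.
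\begin{corollary}\label{CorDecay}
If $\lambda_j=j^{-\alpha-1}$, then $\rho_k=(\alpha+1)^{-1}k\log k+O(k)$ and
\begin{equation}\label{EqPoly}
W_{\le k}(x)\asymp\begin{cases}x^2k^2\log(ek),&x\rho_k\le1-\epsilon,\\ \min\big(k,\,x^2k^2\log^3(e+1/(x^2k))\big),&x\rho_k\ge1+\epsilon.\end{cases}
\end{equation}
This remains true if the supremum is restricted to $\hat\Sigma\ge0$. If $\lambda_j=e^{-\alpha j}$, then $\rho_k=k+O(1)$ and
\[
W_{\le k}(x)\asymp\begin{cases}x^2,&x\rho_k\le1-\epsilon,\\ \min(k,\,x^2k^2),&x\rho_k\ge1.\end{cases}
\]
\end{corollary}

The second lower bound in \eqref{EqPoly} comes from the following result, which holds for every spectrum and is proved in Section \ref{SecScales}. Distant eigenvalues are used to amplify a perturbation of rank $n$. It then turns about $n$ eigenvectors by a fixed angle on each of $q$ scales. We write $\omega_n=\sqrt{2/(n+1)}$.
\begin{proposition}\label{PropScales}
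Let $\lambda_{k+1}<z<\lambda_k$ and $t_l=\lambda_l-z$. Let $\eta\in(0,1/2]$, $d>0$, $q\ge1$, and $s_a=100^{a-1}s_1>0$ for $a\le q$, with $s_q\le\eta d/100$. Suppose that $A_1,\dots,A_n$ are disjoint finite index sets such that, for all $b\le n$, all $a\le q$ and both signs,
\begin{equation}\label{EqScales}
\sum_{l\in A_b:\,t_l\le-d}\frac{x\lambda_l}{|t_l|}\ge\omega_n,\qquad\sum_{l\in A_b:\,\pm t_l\in[s_a,2s_a]}x\lambda_l\ge15\,\omega_n\eta s_a.
\end{equation}
Then some $E\in\EE(x)$ satisfies $\|\hat P_{\le k}-P_{\le k}\|_2^2\ge cnq$. Its coefficients vanish unless both indices lie in $\bigcup_bA_b$, and $\|E\|_\infty\le\omega_n^{-1}\max_b\sum_{l\in A_b}x\lambda_l$.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{CorDecay}]
For exponential decay we have $L_{\le k}\asymp1$, $k\le\rho_k\le\rr_{k,0}=k+O(1)$, and $\rr_{k,m}\asymp k-m$ for $m<k$. Hence $N_k(x)\asymp\min(k,x^2k^2)$. Since $\lambda_k/(\lambda_k-\lambda_{k+1})\asymp1$, the claim follows from Theorems \ref{ThmSub} and \ref{ThmSuper}.

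Now let $\lambda_j=j^{-\beta}$ with $\beta=\alpha+1$, and take $z=(k+1/2)^{-\beta}$. Then
\begin{equation}\label{EqWeights}
\frac{\lambda_l}{|\lambda_l-z|}=\frac{k}{\beta|l-k-1/2|}+O(1)\qquad(l\le2k),
\end{equation}
and the sum of the left-hand side over $l>2k$ is $O(k)$. So both sums in Definition \ref{DefRho} equal $\beta^{-1}k\log k+O(k)$ at this $z$, and $\rho_k$ lies between them. From $1-\lambda_j/\lambda_i\asymp(j-i)/j$ for $i<j$, we also get
\[
L_{\le k}\asymp k^2\log(ek),\qquad\rr_{k,m}\lesssim k\log\frac{ek}{m+1}\quad(m<k).
\]
The first line of \eqref{EqPoly} now follows from Theorem \ref{ThmSub}, whose lower bound is proved with $E\ge0$.

Put $u=x^2k$ and $\ell=\log(e+1/u)$. If $u<1$, the choice $m=\lfloor uk\rfloor$ gives $N_k(x)\lesssim uk\ell^2$. As $y\log(e+1/y)$ increases with $y$, \eqref{EqUpK} yields $W_{\le k}(x)\lesssim uk\ell^3$. Together with \eqref{EqHS}, this is the upper bound in the second line, for every $x$.

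It remains to prove the lower bound for $x\rho_k\ge1+\epsilon$. It suffices to treat $u\le u_0$, for a small $u_0=u_0(\alpha,\epsilon)$. Indeed, for $u>u_0$ and large $k$ we then have $W_{\le k}(x)\ge W_{\le k}(\sqrt{u_0/k})\gtrsim k$, while Theorem \ref{ThmSub}(ii) covers bounded $k$.

Let $K=K(\alpha)$ be large, chosen before $u_0$, and let $n=1\vee\lfloor uk\ell^2/K\rfloor$. Let $A_1,\dots,A_n$ be the residue classes modulo $n$ in $[k/2,2k]$. In this range of indices, $\lambda_l\asymp\lambda_k$ and $\lambda_l-\lambda_{l+1}\asymp g:=\lambda_k/k$. Hence there are $c_1,C_1$ depending on $\alpha$ such that
\begin{equation}\label{EqShell}
\sum_{l\in A_b:\,\pm t_l\in[s,2s]}x\lambda_l\ge c_1\frac{xks}n\qquad\text{for }C_1ng\le s\le c_1kg.
\end{equation}
In both cases below we take $s_1=C_1ng$ and the largest $q$ with $s_q\le\eta d/100$.

Suppose first that $uk\ell^2\ge K$, so that $xk\ell/n\ge\sqrt{K/n}$. Choose $d=\sqrt u\,kg$ and $\eta=1/\ell$. Since $\eta d/(ng)\ge K/(\sqrt u\,\ell^3)$, we have $q\gtrsim\ell$ for small $u_0$. There are also at least $\ell/4$ dyadic scales between $d$ and $c_1kg$. Thus \eqref{EqShell} implies both parts of \eqref{EqScales} if $K$ is large, and $W_{\le k}(x)\ge cnq\gtrsim uk\ell^3$.

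Suppose next that $uk\ell^2<K$, so that $n=1$ and $\omega_n=1$. From $x\rho_k\ge1$ we get $xk\gtrsim1/\log(ek)$. Hence $k$ is large if $u_0$ is small, and $\ell\lesssim\log k$. Choose $d=k^{\epsilon/4}g$ and $\eta=c_2/\log k$. The second part of \eqref{EqScales} follows from \eqref{EqShell} if $c_2$ is small. The first part holds because, by \eqref{EqWeights},
\[
\sum_{l\in A_1:\,t_l\le-d}\frac{\lambda_l}{|t_l|}\ge\Big(1-\frac\epsilon4\Big)\frac{k\log k}\beta-O(k)\ge\frac{\rho_k}{1+\epsilon}\ge\frac1x.
\]
Therefore $W_{\le k}(x)\ge cq\gtrsim\log k\gtrsim uk\ell^3$.

In both cases $\|E\|_\infty\lesssim xk\lambda_k/\sqrt n\le\sqrt{2K}\lambda_k/\ell$. For small $u_0$ this gives $\|E\|_\infty\le\lambda_{2k}$, and hence $\hat\Sigma\ge0$.
\end{proof}

\subsection{Empirical covariance operators}
Let $X_1,\dots,X_n$ be independent copies of a centered random vector $X$ with covariance operator $\Sigma$, and let $\hat\Sigma=n^{-1}\sum_lX_l\otimes X_l$.
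\begin{corollary}\label{CorCov}
Suppose that $\mathbb E\langle X,u_j\rangle^4\le\kappa\lambda_j^2$ for all $j$. Then, for all $n$ and $\II$,
\[
\mathbb E\|\hat P_\II-P_\II\|_2^2\le CN_\II^*\big(\sqrt{\kappa/n}\big)\log(en).
\]
If $\lambda_j=j^{-\alpha-1}$, then for all $k,n\ge1$,
\[
\mathbb E\|\hat P_{\le k}-P_{\le k}\|_2^2\le C(\alpha,\kappa)\,\frac{k^2}n\log^3\Big(e+k\wedge\frac nk\Big).
\]
\end{corollary}
\begin{proof}
By independence and the Cauchy-Schwarz inequality, $\mathbb EE_{ij}^2\le\kappa\lambda_i\lambda_j/n$. Apply Theorem \ref{ThmSuper} with $x^2=\kappa/n$. For polynomial decay, the previous proof gives the bound with $n/k$ in the logarithm. The bound with $k$ follows from $N_k(x)\le x^2\rr_{k,0}^2$ and $\lambda_k/(\lambda_k-\lambda_{k+1})\lesssim k$.
\end{proof}
The deviation bound in \cite[Corollary 1]{JW20} has fewer logarithms, but it requires $k\log k\lesssim\sqrt n$ and more than four moments.

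\section{Proofs of the main theorems}\label{SecProof}
\subsection{A trace identity}
A contraction argument has to add up the interactions on both sides of a cut, and so it stops short of the threshold. We use the following lemma instead. Its setting is that of the $\tan2\Theta$ theorem \cite{DK,GKMV}, where part (a) is well known. The step that we need in addition is the identity \eqref{EqTrace}.

\begin{lemma}\label{LemTrace}
Let $p<\infty$, let $H$ be self-adjoint, let $P$ be an orthogonal projection, and put $Q=I-P$ and $J=P-Q$. Suppose that $S=PHP-QHQ$ is positive definite, and set
\[
K=S^{-1/2}(PHQ+QHP)S^{-1/2},\qquad\theta=\tfrac12\tr\big(K^2(I+K^2)^{-1}\big).
\]
Then $H$ is invertible, and its spectral projections $\Pi_+,\Pi_-$ for the positive and negative half-lines satisfy:
\begin{itemize}
\item[(a)] $\pm\langle y,Jy\rangle\ge0$ for all $y$ in the range of $\Pi_\pm$;
\item[(b)] $\|\Pi_+-P\|_2^2\le\theta$ and $|H|^{-1}\Pi_\pm\le(1+\theta)S^{-1}$.
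\end{itemize}
\end{lemma}
\begin{proof}
We have $JH+HJ=2S$ and $H=S^{1/2}(J+K)S^{1/2}$. Since $JK=-KJ$, we have $(J+K)^2=I+K^2$, so $H$ is invertible. If $y$ is an eigenvector, with eigenvalue $a$, of the compression of $J$ to the range of $\Pi_\pm$, then $a\langle y,Hy\rangle=\langle y,Sy\rangle>0$. This proves (a).

The operators $Y_\pm=S^{1/2}|H|^{-1}\Pi_\pm S^{1/2}$ are positive semidefinite, and
\begin{equation}\label{EqY}
Y_+-Y_-=(J+K)(I+K^2)^{-1}.
\end{equation}
As $K$ is off-diagonal and $K^2$ is block diagonal, $\tr(J(Y_+-Y_-))=p-2\theta$. On the other hand, $2S=JH+HJ$ gives
\[
\tr(Y_++Y_-)=\tr(S|H|^{-1})=\tr(J(\Pi_+-\Pi_-))=p-2\|\Pi_+-P\|_2^2.
\]
Subtracting these two equations, we obtain
\begin{equation}\label{EqTrace}
\tr(QY_+Q)+\tr(PY_-P)+\|\Pi_+-P\|_2^2=\theta.
\end{equation}
All three terms are non-negative. By \eqref{EqY}, $PY_+P\le P+PY_-P$. Since $Y_+\ge0$,
\[
\|Y_+\|_\infty\le\|PY_+P\|_\infty+\|QY_+Q\|_\infty\le1+\tr(PY_-P)+\tr(QY_+Q)\le1+\theta.
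\]
In the same way $\|Y_-\|_\infty\le1+\theta$, and (b) follows.
\end{proof}

For $E\in\EE(x)$ the operator $K$ may blow up at the threshold. It can do so in at most two directions per block, and $\theta$ stays bounded.

\begin{lemma}\label{LemSep}
Let $\rho=x\rho_\II<1$, $E\in\EE(x)$ and $k\in\partial\II$. With $H=\hat\Sigma-z_k$ and $P=P_{\le k}$, we have $S\ge(1-\rho)|\Sigma-z_k|$ and $\hat\lambda_k>z_k>\hat\lambda_{k+1}$. If $p<\infty$, then $\theta\le\tau^2\wedge14$, and for every $i$,
\begin{equation}\label{EqSums}
\max\bigg(\sum_{l\le k}\frac{\langle\hat u_l,Eu_i\rangle^2}{\hat\lambda_l-z_k},\ \sum_{l>k}\frac{\langle\hat u_l,Eu_i\rangle^2}{z_k-\hat\lambda_l}\bigg)\le2(1+\theta)\tau x\lambda_i.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Lambda=|\Sigma-z_k|$ and $M=\Lambda^{-1/2}E\Lambda^{-1/2}$. By \eqref{EqClass} and Definition \ref{DefRho}, each of $PMP$, $PMQ$ and $QMQ$ has Hilbert-Schmidt norm at most $\rho$. With $M_0=PMP-QMQ$, we have $S=\Lambda^{1/2}(I+M_0)\Lambda^{1/2}\ge(1-\rho)\Lambda$. The min-max principle gives the eigenvalue inequalities.

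Let $p<\infty$. The operator $S^{-1/2}\Lambda^{1/2}(I+M_0)^{1/2}$ is orthogonal. Hence $\theta=\sum_l\sigma_l^2/(1+\sigma_l^2)$, where $\sigma_1\ge\sigma_2\ge\dots$ are the singular values of
\[
K_0=(I+M_0)^{-1/2}PMQ(I+M_0)^{-1/2}.
\]
In particular, $\theta\le\|K_0\|_2^2\le\tau^2$. Each of the two diagonal blocks of $M_0$ has at most one eigenvalue below $-2^{-1/2}$. Projecting out the corresponding eigenvectors changes $K_0$ by an operator of rank at most two, and leaves an operator of Hilbert-Schmidt norm at most $(1-2^{-1/2})^{-1}$. Therefore
\[
\theta\le2+\sum_{l\ge3}\sigma_l^2\le2+(1-2^{-1/2})^{-2}<14.
\]
Finally, $\langle Eu_i,S^{-1}Eu_i\rangle\le(1-\rho)^{-1}\sum_lE_{li}^2/|\lambda_l-z_k|\le2\tau x\lambda_i$. Now \eqref{EqSums} follows from Lemma \ref{LemTrace}(b).
\end{proof}

To pass from \eqref{EqEntry} to \eqref{EqSub}, we need the angles between the two eigenspaces to stay away from $\pi/2$, uniformly up to the threshold.

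\begin{lemma}\label{LemAngle}
Let $p<\infty$, $x\rho_\II<1$ and $E\in\EE(x)$, and let $\JJ$ be a maximal interval of $\II$. Every unit vector $y\in\hat U_\JJ$ satisfies $\|P_\JJ y\|^2\ge\max(1/32,\,1-\tau^2)$.
\end{lemma}
\begin{proof}
Write $\JJ=(k,l]$, $y_1=P_{\le k}y$, $y_2=P_\JJ y$, $y_3=P_{>l}y$ and $\eta=\|y_2\|$. By Lemmas \ref{LemTrace} and \ref{LemSep} and \eqref{EqHS}, both $\|y_1\|^2$ and $\|y_3\|^2$ are at most $(1\wedge\tau^2)/2$. This gives $\eta^2\ge1-\tau^2$ and $\|y_1\|^2+\eta^2\ge1/2$. If $k=0$, $l=p$ or $\|y_1\|\le\eta$, then $\eta^2\ge1/4$ and we are done.

Otherwise let $w=z_k-z_l>0$, and let $H,J,S$ belong to the cut $l$. We have $\|Hy\|\le w$ and $\langle y,Jy\rangle=2\|y_1\|^2+2\eta^2-1\le2\eta^2$. The form of $J$ is non-negative on $\hat U_{\le l}$, so the Cauchy-Schwarz inequality gives
\[
\langle y,Sy\rangle=\langle Hy,Jy\rangle\le\langle Hy,JHy\rangle^{1/2}\langle y,Jy\rangle^{1/2}\le\sqrt2\,w\eta.
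\]
Lemma \ref{LemSep} at the cut $k$ shows that $\langle y_1,Sy_1\rangle\ge w\|y_1\|^2$ and $\langle y_2,Sy_2\rangle\le w\eta^2$. Consequently,
\[
\langle y,Sy\rangle\ge\|S^{1/2}(y_1+y_2)\|^2\ge w(\|y_1\|-\eta)^2\ge w\big(\tfrac12-\sqrt2\,\eta\big).
\]
Comparing the two displays yields $\eta^2\ge1/32$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSub}(i)}
The eigenvalue statement is part of Lemma \ref{LemSep}. For the upper bounds we may assume $p<\infty$. Indeed, compressing $\Sigma$ and $E$ to $U_{\le n}$ increases neither $\rho_\II$ nor $L_\II$. As $n\to\infty$, the compressions of $\hat\Sigma$ converge in norm. So do their projections $\hat P_\II$, because the points $z_k>0$, $k\in\partial\II$, lie outside the spectrum of $\hat\Sigma$.

Let $i\in\II$, $j\notin\II$ and $f_l=\langle\hat u_l,Eu_i\rangle\langle\hat u_l,Eu_j\rangle$. From $\Sigma\hat P_\II-\hat P_\II\Sigma=E-\hat P_{\II^c}E-E\hat P_\II$ and \eqref{EqBasic}, we get
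\[
(\lambda_i-\lambda_j)\langle u_i,\hat P_\II u_j\rangle=E_{ij}-\sum_{l\notin\II}\frac{f_l}{\hat\lambda_l-\lambda_i}-\sum_{l\in\II}\frac{f_l}{\hat\lambda_l-\lambda_j}.
\]
Consider the terms with $l>i$ in the first sum, if there are any, and let $k$ be the smallest cut with $k\ge i$. These terms have $l>k$ and $\lambda_i-\hat\lambda_l\ge z_k-\hat\lambda_l>0$. By \eqref{EqSums} and the Cauchy-Schwarz inequality, their sum is at most $2(1+\tau^2\wedge14)\tau x\sqrt{\lambda_i\lambda_j}$ in absolute value. For $l<i$ we use the largest cut $k<i$, and the second sum is split at $j$ in the same way. This proves \eqref{EqEntry}, with $120$ replaced by $8(1+\tau^2\wedge14)$.

Let $\JJ$ run over the maximal intervals of $\II$. Since $\rho_\JJ\le\rho_\II$, the bound just proved applies to each $\JJ$. Lemma \ref{LemAngle}, applied to $\hat P_\JJ u_j$, gives
\[
\|\hat P_\II-P_\II\|_2^2=2\sum_\JJ\sum_{j\notin\II}\|\hat P_\JJ u_j\|^2\le2\gamma\sum_\JJ\sum_{j\notin\II}\sum_{i\in\JJ}\langle u_i,\hat P_\JJ u_j\rangle^2\le2\gamma(1+120\tau)^2x^2L_\II,
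\]
where $1/\gamma=\max(1/32,1-\tau^2)$. As $\gamma\le32\wedge(1+32\tau^2)$, we have $\sqrt\gamma(1+120\tau)\le1+121\sqrt{32}\,\tau\le1+700\tau$. If $x\rho_\II\le1/8$, then $\tau\le1/7$, and the sharper constant above gives $2\gamma(1+8\tau+8\tau^3)^2<10$.

For the lower bound take $E=(x/250)\,v\otimes v$ with $v=\sum_l\sqrt{\lambda_l}u_l$. Applying \eqref{EqEntry} with $x/250$ in place of $x$, we get $|\langle u_i,\hat P_\II u_j\rangle|\ge x\sqrt{\lambda_i\lambda_j}/(500|\lambda_i-\lambda_j|)$. It remains to square and sum.\qed

\subsection{Proof of Theorem \ref{ThmFree}}
We may assume that $\nu=\|TET\|_2^2$ is finite. By \eqref{EqHS}, we have to bound $2\sum_{i\le k<j}\langle\hat u_i,u_j\rangle^2$. The indices $j\le k+m$ contribute at most $2m$.

We count eigenvalues as in the Birman-Schwinger principle. On $U_{\le k-m}$ the forms of $T(\hat\Sigma-z)T$ and $I+TET$ agree, and $TET$ has at most $\nu$ eigenvalues below $-1$. By the min-max principle, at most $m+\nu$ indices $i\le k$ have $\hat\lambda_i<z$. They contribute at most $2m+2\nu$.

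The remaining terms have $\hat\lambda_i\ge z$ and $h\le z-\lambda_j<z$. They fall into at most $1+\log_2(z/h)$ dyadic ranges of $z-\lambda_j$. It therefore suffices to show that
\begin{equation}\label{EqOneScale}
\sum_{i:\,\hat\lambda_i\ge z}\ \sum_{j:\,s\le z-\lambda_j<2s}\langle\hat u_i,u_j\rangle^2\le180\nu\qquad\text{for all }s\ge h.
\end{equation}
We pass to the complexification of $\HH$ and put $\zeta=z+\mathrm is$ and $f(t)=s/(t-\zeta)$. Let $T_s$ be defined like $T$, with $s$ in place of $h$. Then $\|T_sET_s\|_2^2\le\nu$. The spectral theorem gives $T_sET_s=M+M'$ with self-adjoint $M,M'$ such that $\|M\|_\infty\le1/2$, $\|M\|_2^2\le\nu$ and $\operatorname{rank}M'\le4\nu$.

Let $\Sigma'=\Sigma+T_s^{-1}MT_s^{-1}$ and $B=T_s(\Sigma-\zeta)T_s$. Since $\|B^{-1}\|_\infty\le1$ and $s\|T_s\|_\infty^2\le1$,
\[
\|f(\Sigma')-f(\Sigma)\|_2=s\|T_s(B+M)^{-1}MB^{-1}T_s\|_2\le2\sqrt\nu.
\]
The operator $f(\hat\Sigma)-f(\Sigma')$ has rank at most $4\nu$ and norm at most $2$. Hence
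\[
\sum_{i,j}|f(\hat\lambda_i)-f(\lambda_j)|^2\langle\hat u_i,u_j\rangle^2\le\|f(\hat\Sigma)-f(\Sigma)\|_2^2\le36\nu.
\]
For $\lambda_j=z-as$ and $\hat\lambda_i=z+bs$ with $1\le a<2$ and $b\ge0$, the weight on the left equals $(a+b)^2/((1+a^2)(1+b^2))\ge1/5$. This proves \eqref{EqOneScale}.\qed

\subsection{Proof of Theorem \ref{ThmOp}}
We have $\Sigma-\delta G\le\hat\Sigma\le\Sigma+\delta G$. By \eqref{EqGaps} and the min-max principle, every cut $k$ satisfies
\[
\hat\lambda_k\ge\lambda_k-\delta(\lambda_k-\lambda_{k+1}),\qquad\hat\lambda_{k+1}\le\lambda_{k+1}+\delta(\lambda_k-\lambda_{k+1}).
\]
Given $i\in\II$ and $l\notin\II$, apply this to the cut between them that is closest to $l$. It follows that $\hat\lambda_i-\lambda_l$ has the sign of $l-i$ and modulus at least $(1-\delta)g_l$.

Fix $j\notin\II$ and set
\[
\hat F_j=\sum_{i\in\II}\frac{\hat u_i\otimes\hat u_i}{\hat\lambda_i-\lambda_j},\qquad F_j=\sum_{i\in\II}\frac{u_i\otimes u_i}{\lambda_i-\lambda_j},\qquad Z=\hat F_j-\hat P_\II F_j.
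\]
Let $i\in\II$. By \eqref{EqBasic}, $\langle\hat u_i,\hat F_jEu_l\rangle$ equals $(\lambda_j-\lambda_l)\langle\hat u_i,Zu_l\rangle$ if $l\in\II$, and $(\hat\lambda_i-\lambda_l)\langle\hat u_i,Zu_l\rangle$ if $l\notin\II$. Therefore
\[
(1-\delta)\|ZG^{1/2}\|_2\le\|\hat F_jEG^{-1/2}\|_2\le\|F_jEG^{-1/2}\|_2+\delta\|ZG^{1/2}\|_2,
\]
and consequently
\[
\|\hat F_jEP_{\II_r}\|_2\le\|F_jEP_{\II_r}\|_2+(1-2\delta)^{-1}\|F_jEG^{-1/2}\|_2\|G^{-1/2}EP_{\II_r}\|_\infty.
\]
For each $i\in\II$, the minimum of $|\hat\lambda_i-\lambda_j|$ over $j\in\II_r$ is attained at an endpoint of $\II_r$. By \eqref{EqBasic}, $\|\hat P_\II P_{\II_r}\|_2^2$ is thus at most the sum of $\|\hat F_jEP_{\II_r}\|_2^2$ over the at most two endpoints $j$. Inserting the last display and summing over $r$ completes the proof.\qed

\subsection{Collisions of eigenvalues}
The remaining lower bounds in Theorems \ref{ThmSub} and \ref{ThmSuper} rest on a simple observation.
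\begin{lemma}\label{LemSwap}
Suppose that for some $E\in\EE(x)$, the eigenvalues $\hat\lambda_i$ take the same value at $n$ indices in $\II$ and at $n$ indices in $\II^c$. Then $W_\II(x)\ge n/2$.
\end{lemma}
\begin{proof}
Exchanging the two sets of eigenvectors gives two choices of $\hat P_\II$ at distance $\sqrt{2n}$. One of them has distance at least $\sqrt{n/2}$ from $P_\II$.
\end{proof}
The ambiguity in $\hat P_\II$ is only a convenience here. The common eigenvalue will be positive, so by \eqref{EqBasic} its eigenvectors have coordinates $O(\sqrt{\lambda_l})$. The tie can thus be broken in any prescribed way within $\EE(x')$, for every $x'>x$.

\begin{proof}[Proof of Theorem \ref{ThmSub}(ii)]
Pick $k\in\partial\II$ with $x\rho_k\ge1$. If $\lambda_k=\lambda_{k+1}$, take $E=0$. Otherwise take $E=(v_-\otimes v_--v_+\otimes v_+)/\rho_k$, where $v_+=\sum_{i\le k}\sqrt{\lambda_i}u_i$ and $v_-=\sum_{j>k}\sqrt{\lambda_j}u_j$. With $\Lambda=|\Sigma-z_k|$, the vectors $e_\pm=(\rho_k\Lambda)^{-1/2}v_\pm$ have norm one. The operator $\hat\Sigma-z_k$ acts as $\pm\Lambda^{1/2}(I-e_\pm\otimes e_\pm)\Lambda^{1/2}$ on $U_{\le k}$ and $U_{>k}$, respectively. Hence $\hat\lambda_k=\hat\lambda_{k+1}=z_k$. Moreover, $\hat\Sigma\ge z_k$ on the first space and $\hat\Sigma\ge\Sigma$ on the second. Now apply Lemma \ref{LemSwap}.
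\end{proof}

To create many collisions at once we use the symmetric orthogonal matrix
\begin{equation}\label{EqO}
O=\pm\omega_n\Big(\sin\frac{\pi bb'}{n+1}\Big)_{1\le b,b'\le n}.
\end{equation}
The sign is chosen so that the eigenvalue $1$ has multiplicity at least $n/2$.

\begin{lemma}\label{LemTie}
If $m\ge1$ is an integer with $N_k(x)>37m$, then $\hat\lambda_{k-m+1}=\dots=\hat\lambda_{k+m}$ for some $E\in\EE(x)$.
\end{lemma}
\begin{proof}
The assumption implies $5m<k\wedge(p-k)$ and $x\rr_{k,5m}>2\sqrt{8m}$. We may assume that $\lambda_{k-m+1}>\lambda_{k+m}$, since otherwise $E=0$ will do. Put $n=4m$.

Suppose that the second sum in $x\rr_{k,5m}$ exceeds $\sqrt{2n}$. Let $z=\lambda_{k-m+1}$, $A=\{l:l\ge k+m\}$ and $w_l=x\lambda_l/|\lambda_l-z|$ for $l\in A$. Split $A$ into its residue classes $A_1,\dots,A_n$ modulo $n$. As $w_l$ is non-increasing,
\[
\sum_{l\in A_b}w_l\ge\frac1n\sum_{l>k+5m}w_l\ge\sqrt{2/n}\ge\omega_n.
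\]
Let $e_b$ be the unit vector in the direction of $\sum_{l\in A_b}\sqrt{w_l}u_l$, and let $M=\sum_{b,b'}O_{bb'}e_b\otimes e_{b'}$. Then $|\langle u_l,Mu_{l'}\rangle|\le\sqrt{w_lw_{l'}}$ for $l,l'\in A$, so that $E=|\Sigma-z|^{1/2}M|\Sigma-z|^{1/2}$ lies in $\EE(x)$.

On $U_A$, the operator $z-\hat\Sigma=|\Sigma-z|^{1/2}(I-M)|\Sigma-z|^{1/2}$ is positive semidefinite, with a kernel of dimension at least $2m$. On the orthogonal complement, $\hat\Sigma=\Sigma$. Thus $\hat\Sigma$ has at most $k-m$ eigenvalues larger than $z$, and at least $k+m$ eigenvalues not smaller than $z$. This is the claim.

If the first sum exceeds $\sqrt{2n}$ instead, take $z=\lambda_{k+m}$ and $A=\{l:l\le k-m+1\}$, read in decreasing order, and change the sign of $E$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{ThmSuper}]
Let $m\ge0$ be the largest integer with $37m<N_k(x)$. Lemmas \ref{LemSwap} and \ref{LemTie} and Theorem \ref{ThmSub}(ii) give $W_{\le k}(x)\ge(m\vee1)/2\ge N_k(x)/148$. This is \eqref{EqLowK}.

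For \eqref{EqLowI} put $\mu=\lfloor2W_\II(x)\rfloor\ge1$. Call a maximal interval of $\II$ or of $\II^c$ \emph{long} if it has more than $\mu$ elements, and \emph{short} otherwise. The short intervals have total length $\sigma\le2|\partial\II|\mu$. If there is no long interval, then $N_\II^*(x)\le|\II|\le\sigma$ and we are done.

Otherwise let $\JJ$ agree with $\II$ on the long intervals. Each short interval is put on the same side as the nearest long interval before it, or as the first long interval if there is none before it. Then $\JJ$ is finite, $\partial\JJ\subseteq\partial\II$ and $|\II\triangle\JJ|\le\sigma$.

Let $k\in\partial\JJ$. A long interval starts at $k+1$, and the preceding long interval, which lies on the other side, ends at some $k-\sigma_k$. Here $\sum_k\sigma_k\le\sigma$. For $m=\sigma_k+\mu+1$, the set $(k-m,k+m]$ contains $\mu+1$ elements of both $\II$ and $\II^c$. Since $W_\II(x)<(\mu+1)/2$, Lemmas \ref{LemSwap} and \ref{LemTie} force $N_k(x)\le37m$. Summing over $k$, we conclude that
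\[
N_\II^*(x)\le38\sigma+37|\partial\II|(\mu+1)\le300|\partial\II|W_\II(x).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{PropScales}}\label{SecScales}
We first treat each set $A_b$ separately. We build a rank-one perturbation whose secular function is a product with one factor per scale, and which has the eigenvalues $z+3s_a$. The $n$ perturbations are then coupled through the matrix \eqref{EqO}.

Fix $b$. Let $B_0=\{l\in A_b:t_l\le-d\}$ and $B_a=\{l\in A_b:s_a\le|t_l|\le2s_a\}$ for $1\le a\le q$. These sets are disjoint. We choose weights $\mu_l>0$ on them and put
\[
F_a(y)=1-\sum_{l\in B_a}\frac{\mu_l}{y-t_l},\qquad0\le a\le q.
\]
On $B_0$, take $\mu_l$ proportional to $\lambda_l$, with $F_0(0)=\eta$. By \eqref{EqScales}, $\mu_l\le(1-\eta)x\lambda_l/\omega_n$. Moreover,
\begin{equation}\label{EqF0}
|F_0(y)-\eta|\le\frac{|y|}{d-|y|}\le\frac\eta2\qquad\text{for }|y|\le3s_q.
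\end{equation}
For $a\ge1$, take $\mu_l$ proportional to $\lambda_l$ on each of the two parts $t_l>0$ and $t_l<0$ of $B_a$. The ratio of the two constants is fixed by $F_a(0)=1$, and their size by $F_a(3s_a)=0$. The second equation shows that $s_a\le\sum_{l\in B_a}\mu_l\le5s_a$. The first shows that the part $t_l<0$ carries at least a third of this mass. By \eqref{EqScales}, $\mu_l\le x\lambda_l/(3\eta\omega_n)$ on $B_a$. Furthermore,
\begin{equation}\label{EqFa}
|F_a(y)-1|\le\begin{cases}10|y|/s_a,&|y|\le s_a/2,\\10s_a/|y|,&|y|\ge4s_a.\end{cases}
\end{equation}

The product of the $F_a$ has simple poles and tends to $1$ at infinity. Its partial fraction expansion is
\[
\prod_{a=0}^qF_a(y)=1-\sum_l\frac{\phi_l\mu_l}{y-t_l},\qquad\text{where }\phi_l=\prod_{a'\ne a}F_{a'}(t_l)\text{ for }l\in B_a.
\]
Here and below, $l$ runs over $\bigcup_aB_a$. For $l\in B_0$, \eqref{EqFa} gives $0<\phi_l\le e^\eta\le1/(1-\eta)$. For $l\in B_a$ with $a\ge1$, it gives $\sum_{a'\ne0,a}|F_{a'}(t_l)-1|\le30/99$. Together with \eqref{EqF0}, this yields $\eta/4\le\phi_l\le3\eta$. In all cases,
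\begin{equation}\label{EqAdm}
0<\phi_l\mu_l\le x\lambda_l/\omega_n.
\end{equation}
Define
\[
v_b=\sum_l\sqrt{\phi_l\mu_l}\,u_l,\qquad\psi_{a,b}=\sum_l\frac{\sqrt{\phi_l\mu_l}}{3s_a-t_l}\,u_l\quad(1\le a\le q).
\]
Then $(z+3s_a-\Sigma)\psi_{a,b}=v_b$. Since the product vanishes at $3s_a$, we also have $\langle v_b,\psi_{a,b}\rangle=1$. The bounds on $\phi_l$ and on the masses give
\begin{equation}\label{EqMass}
\|P_{>k}\psi_{a,b}\|^2\ge\frac{\eta}{300s_a},\qquad\|P_{\le k}\psi_{a,b}\|^2\le\sum_{a'=1}^q\frac{60\eta s_{a'}}{(s_a\vee s_{a'})^2}\le\frac{62\eta}{s_a}.
\end{equation}

Now let $E=\sum_{b,b'}O_{bb'}v_b\otimes v_{b'}$. By \eqref{EqAdm}, $E$ lies in $\EE(x)$ and satisfies the stated norm bound. If $O\xi=\xi$ and $\psi=\sum_b\xi_b\psi_{a,b}$, then
\[
E\psi=\sum_b\xi_bv_b=(z+3s_a-\Sigma)\psi.
\]
For each $a$ we thus obtain a space of eigenvectors of $\hat\Sigma$ with eigenvalue $z+3s_a$, of dimension at least $n/2$. As the sets $A_b$ are disjoint, \eqref{EqMass} shows that $\|P_{>k}\psi\|^2\ge c\|\psi\|^2$ on this space.

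Finally, each $A_b$ contains an index with $s_1\le t_l\le2s_1$, and $E$ has rank $n$. By Weyl's inequality, $\hat\lambda_{k+1}\le\lambda_{k+1-n}\le z+2s_1$. All these eigenvectors therefore lie in $\hat U_{\le k}$. Hence $\|P_{>k}\hat P_{\le k}\|_2^2\ge cnq/2$, and the claim follows from \eqref{EqHS}.\qed

\end{document}
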